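\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{times}

\newcommand{\e}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ddt}{\frac{\dd}{\dd t}}
\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Inviscid limit measures of passive scalars]{A short proof of the support theorem for inviscid limit measures of passive scalars}
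\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bedrossian, Coti Zelati and Glatt-Holtz proved that the invariant measures of
$$
\partial_t f+\uu\cdot\nabla f=0
$$
selected by the small noise inviscid limit are carried by the closed span of the $H^1$ eigenfunctions of $\uu\cdot\nabla$. We give an elementary proof. The covariance operator of such a measure maps $L^2$ into $H^1$ and commutes with $\uu\cdot\nabla$, which reduces the theorem to the diagonalization of skew-Hermitian matrices. Neither the RAGE theorem nor any estimate on the growth of orbits is needed. The same observation shows that the limit measure is unique and yields a formula for its covariance.
\end{abstract}

\maketitle

\section{Introduction}

Let $\uu$ be a time-independent, divergence-free, Lipschitz vector field on the torus $\TT^d$, $d\geq2$. For $\nu\in(0,1]$, consider the randomly forced scalar
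\begin{equation}\label{eq:spde}
\dd f+(\uu\cdot\nabla f-\nu\Delta f)\,\dd t=\sqrt{\nu}\,\Psi\,\dd W_t=\sqrt{\nu}\sum_{k\in\NN}\psi_ke_k\,\dd W^k_t.
\end{equation}
Here $\{e_k\}$ is the real Fourier basis of the mean-free functions, the $W^k$ are independent Brownian motions, and $\Psi e_k=\psi_ke_k$ with $\psi_k\geq0$ and $\|\Psi\|^2=\sum_k\psi_k^2<\infty$. Equation \eqref{eq:spde} has a unique invariant measure $\mu_\nu$. Following a scheme of Kuksin \cite{K04}, one takes weak limits of $\mu_\nu$ along sequences $\nu\to0$ in order to select invariant measures of the transport equation
\begin{equation}\label{eq:transport}
\partial_tf+\uu\cdot\nabla f=0.
\end{equation}
The purpose of this note is to give a short proof of the following result of Bedrossian, Coti Zelati and Glatt-Holtz \cite[Theorem 1.1]{BCG}.

\begin{theorem}\label{thm:main}
Suppose that $\mu_0$ is an invariant measure of \eqref{eq:transport} which is the weak limit of $\mu_{\nu_n}$ for some sequence $\nu_n\to0$, and set
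$$
E=\overline{{\rm span}\big\{\varphi\in H^1:\ \uu\cdot\nabla\varphi=i\lambda\varphi\text{ for some }\lambda\in\RR\big\}}^{L^2}.
$$
Then $\mu_0(H^1\cap E)=1$, and hence $\spt(\mu_0)\subset E$.
\end{theorem}

The proof in \cite{BCG} follows individual orbits. It splits $E^\perp$ into its continuous and pure point spectral subspaces, and treats them with two lemmas of Constantin, Kiselev, Ryzhik and Zlato\v{s} \cite{CKRZ}, the first of which rests on the RAGE theorem. This gives growth of the time-averaged $H^1$ norm, uniformly on compact subsets of $E^\perp\setminus\{0\}$. A further argument passes from $E^\perp$ to the complement of $E$ and contradicts the finiteness of the $H^1$ moment of $\mu_0$. Wei \cite{W} later reproved the main theorem of \cite{CKRZ} by resolvent estimates. Combined with \cite[Theorem 4.3]{BCG}, this avoids the RAGE theorem in the special case $E=\{0\}$.

We work instead with a single operator, the covariance $Q$ of $\mu_0$. The $H^1$ moment bound implies that $Q$ maps $L^2$ into $H^1$, and invariance implies that $Q$ commutes with $\uu\cdot\nabla$. Every eigenspace of $Q$ with nonzero eigenvalue is therefore a finite-dimensional subspace of $H^1$ on which $\uu\cdot\nabla$ acts as a skew-Hermitian matrix. These eigenspaces lie in $E$, and their closed span carries $\mu_0$.

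Extracting finite-dimensional invariant subspaces from a commuting compact operator is a classical device, familiar from the Peter--Weyl theorem. The link between invariant measures of linear operators, their covariances and eigenvectors is also well known in linear dynamics. The closest works known to us are those of Flytzanis \cite{F76,F95}; see also Knill \cite{Kn} on invariant measures of unitary operators. What we add is the observation that the covariance also supplies the \emph{regularity} of the eigenfunctions. Continuous spectrum and rough eigenfunctions are thus excluded in the same step.

\subsection*{Plan of the paper}
Section \ref{sec:inviscid} contains the covariance argument, and Section \ref{sec:limit} the moment bound that completes the proof of Theorem \ref{thm:main}. No result of \cite{BCG} or \cite{CKRZ} is used. Section \ref{sec:explicit} is not needed for Theorem \ref{thm:main}. There we recover the additional facts stated in \cite[Proposition 3.2 and Theorem 3.5]{BCG}: every limit point of $\mu_\nu$ is invariant, Gaussian, and carried by $L^\infty$. We also show that there is only one limit point and compute it, which was done in \cite{BCG} for relaxation enhancing flows and non-degenerate shear flows.

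\subsection*{General notation}
Measures are Borel probability measures on $L^2$, and weak convergence is tested against bounded norm-continuous functions. The measures $\mu_\nu$ and their limits are carried by real-valued functions. We write $\mathcal N(0,Q)$ for the measure on real-valued functions whose characteristic functional is $\exp(-\frac12\ip{Q\varphi}{\varphi})$, $\varphi$ real. The letter $c$ stands for positive constants depending only on $d$.

\subsection*{Function spaces}
The spaces $L^p$ and $H^1$ consist of mean-free, complex-valued functions on $\TT^d=(\RR/2\pi\ZZ)^d$. The scalar product $\ip{\cdot}{\cdot}$ of $L^2$ is linear in its first argument, and $\ip{\varphi}{\chi}_{H^1}=\ip{\nabla\varphi}{\nabla\chi}$. Thus $\|\varphi\|_{L^2}\leq\|\varphi\|_{H^1}$, and the embedding $H^1\subset L^2$ is compact. The norms of $H^1$ and $L^\infty$, extended by $+\infty$, are lower semicontinuous on $L^2$. By the portmanteau theorem, if $\mu_n\to\mu$ weakly and $F:L^2\to[0,\infty]$ is lower semicontinuous, then
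\begin{equation}\label{eq:lsc}
\int F\,\dd\mu\leq\liminf_{n\to\infty}\int F\,\dd\mu_n.
\end{equation}

\section{The inviscid problem}\label{sec:inviscid}

Write $B=\uu\cdot\nabla$. Since $\uu$ is bounded and divergence-free, $B$ is bounded from $H^1$ to $L^2$, and $\ip{B\varphi}{\chi}=-\ip{\varphi}{B\chi}$ for $\varphi,\chi\in H^1$. The flow $\Phi_t$ of $\uu$ preserves volume, so the solution operators $S(t)\varphi=\varphi\circ\Phi_{-t}$ of \eqref{eq:transport} form a strongly continuous unitary group on $L^2$. The chain rule and the density of smooth functions give
\begin{equation}\label{eq:generator}
\ddt S(t)\varphi=-S(t)B\varphi\quad\text{in }L^2,\qquad\forall\varphi\in H^1.
\end{equation}

\subsection{Smoothing operators that commute with the flow}
All the spectral theory needed for Theorem \ref{thm:main} is in the next lemma.

\begin{lemma}\label{lem:key}
Let $Q:L^2\to H^1$ be a bounded linear operator which is self-adjoint on $L^2$ and satisfies $QB=BQ$ on $H^1$. Then $Q$ vanishes on $E^\perp$.
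\end{lemma}

\begin{proof}
As an operator on $L^2$, $Q$ is compact and self-adjoint. Its range therefore lies in the closed span of the finite-dimensional eigenspaces $V=\ker(Q-\sigma)$, $\sigma\neq0$. For each of them, $V=QV\subset H^1$, and $BV\subset V$ because $B$ commutes with $Q$. Thus $B|_V$ is a skew-Hermitian matrix, and $V$ has a basis of eigenfunctions of $B$ with imaginary eigenvalues. These belong to $H^1$, so $V\subset E$. Hence $\operatorname{ran}Q\subset E$, and $E^\perp\subset(\operatorname{ran}Q)^\perp=\ker Q$.
\end{proof}

\subsection{Invariant measures with a finite $H^1$ moment}
Applying the lemma to a covariance operator gives the statement of \cite[Corollary 2.4]{BCG}.

\begin{proposition}\label{prop:support}
If $\mu$ is invariant under $S(t)$ and $M=\int\|\zeta\|_{H^1}^2\,\dd\mu(\zeta)$ is finite, then $\mu(H^1\cap E)=1$.
\end{proposition}

\begin{proof}
Since $M<\infty$, we have $\mu(H^1)=1$, and the integral
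\begin{equation}\label{eq:cov}
Q\varphi=\int\ip{\varphi}{\zeta}\,\zeta\,\dd\mu(\zeta),\qquad\varphi\in L^2,
\end{equation}
converges absolutely in $H^1$, with $\|Q\varphi\|_{H^1}\leq M\|\varphi\|_{L^2}$. The form $\ip{Q\varphi}{\chi}=\int\ip{\varphi}{\zeta}\ip{\zeta}{\chi}\,\dd\mu$ is Hermitian, so $Q$ is self-adjoint on $L^2$. By the invariance of $\mu$ and the unitarity of $S(t)$,
$$
QS(t)\varphi=\int\ip{S(t)\varphi}{S(t)\zeta}\,S(t)\zeta\,\dd\mu(\zeta)=S(t)Q\varphi.
$$
For $\varphi\in H^1$ we differentiate at $t=0$, using \eqref{eq:generator}, and find $QB\varphi=BQ\varphi$. Lemma \ref{lem:key} now gives
$$
\int|\ip{\varphi}{\zeta}|^2\,\dd\mu(\zeta)=\ip{Q\varphi}{\varphi}=0,\qquad\forall\varphi\in E^\perp.
$$
Summing over an orthonormal basis of $E^\perp$, we obtain $\int\dist(\zeta,E)^2\,\dd\mu(\zeta)=0$, that is, $\mu(E)=1$.
\end{proof}

\begin{remark}
The argument works for any strongly continuous unitary group $S(t)$ on a separable Hilbert space, with $H^1$ replaced by any compactly embedded Hilbert space $X$. Indeed, since $Q$ commutes with $S(t)$, each eigenspace $V$ above is a finite-dimensional subspace of $X$ invariant under the group, and so it is spanned by eigenvectors of the generator. This covers the extensions in \cite[Corollaries 2.7 and 2.9]{BCG}, which include compact manifolds and the spaces $H^s$, $s>0$.
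\end{remark}

\section{Inviscid limit of the viscous measures}\label{sec:limit}

Let $S_\nu(t)$ be the semigroup of $\partial_tg+Bg=\nu\Delta g$, and put $g_k(t)=\psi_kS_\nu(t)e_k$. The energy identity
\begin{equation}\label{eq:energy}
\ddt\|g\|_{L^2}^2=-2\nu\|g\|_{H^1}^2
\end{equation}
shows that $\|S_\nu(t)\|_{L^2\to L^2}\leq\e^{-\nu t}$ and that $2\nu\int_0^\infty\|g_k\|_{H^1}^2\,\dd t=\psi_k^2$.

We recall the standard description of $\mu_\nu$ \cite[Theorem 6.2.1]{DZ}. By Duhamel's formula, the solution of \eqref{eq:spde} starting from $f_0\in L^2$ has at time $t$ the law of $S_\nu(t)f_0+\sqrt\nu\int_0^tS_\nu(s)\Psi\,\dd W_s$. Letting $t\to\infty$, we see that $\mu_\nu$ is the law of
\begin{equation}\label{eq:Z}
Z_\nu=\sqrt\nu\int_0^\infty S_\nu(t)\Psi\,\dd W_t=\sqrt\nu\sum_{k}\int_0^\infty g_k(t)\,\dd W^k_t.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By the It\^o isometry in $H^1$,
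\begin{equation}\label{eq:balance}
\int\|\zeta\|_{H^1}^2\,\dd\mu_\nu(\zeta)=\nu\sum_k\int_0^\infty\|g_k(t)\|_{H^1}^2\,\dd t=\frac12\|\Psi\|^2.
\end{equation}
Hence $\int\|\zeta\|_{H^1}^2\,\dd\mu_0\leq\frac12\|\Psi\|^2$ by \eqref{eq:lsc}, and Proposition \ref{prop:support} yields $\mu_0(H^1\cap E)=1$. Since $E$ is closed, it contains $\spt(\mu_0)$.
\end{proof}

\section{Explicit description of the limit}\label{sec:explicit}

Lemma \ref{lem:key} also allows us to identify $\mu_0$. By \eqref{eq:Z} and \eqref{eq:balance}, $\mu_\nu=\mathcal N(0,Q_\nu)$, where
\begin{equation}\label{eq:Qnu}
Q_\nu\varphi=\nu\sum_k\int_0^\infty\ip{\varphi}{g_k}\,g_k\,\dd t,\qquad\|Q_\nu\varphi\|_{H^1}\leq\frac12\|\Psi\|^2\|\varphi\|_{L^2}.
\end{equation}

We first choose a basis of $E$. The spaces $V_\lambda=\{\varphi\in H^1:B\varphi=i\lambda\varphi\}$, $\lambda\in\RR$, are closed in $H^1$ and mutually orthogonal in $L^2$. On each $V_\lambda$ the $L^2$ scalar product is a compact positive definite form, so $V_\lambda$ has an $H^1$-orthogonal basis which is orthonormal in $L^2$. Together these bases form an orthonormal basis $\{\phi_n\}$ of $E$, possibly finite or empty. If $B\phi_n=i\omega_n\phi_n$ and $\kappa_n=\|\phi_n\|_{H^1}^2$, then
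\begin{equation}\label{eq:basis}
\ip{\chi}{\phi_n}_{H^1}=\kappa_n\ip{\chi}{\phi_n},\qquad\forall\chi\in V_{\omega_n}.
\end{equation}
The Dirichlet form on the spaces $V_\lambda$ was used by Franke, Hwang, Pai and Sheu \cite{FHPS} to find the limit of the spectral gap under a large drift; see also \cite{FS} for the limit of the resolvent.

\begin{theorem}\label{thm:explicit}
As $\nu\to0$, $Q_\nu$ converges in the weak operator topology to the self-adjoint operator $Q_0$ which vanishes on $E^\perp$ and satisfies
\begin{equation}\label{eq:Q0}
\ip{Q_0\phi_m}{\phi_n}=
\begin{cases}
\dfrac{\ip{\Psi\phi_m}{\Psi\phi_n}}{\kappa_m+\kappa_n},&\omega_m=\omega_n,\\[2mm]
0,&\omega_m\neq\omega_n.
\end{cases}
\end{equation}
The whole family $\mu_\nu$ converges weakly to $\mu_0=\mathcal N(0,Q_0)$, and $\mu_0$ is invariant under $S(t)$.
\end{theorem}

For $E=\{0\}$ this gives $\mu_0=\delta_0$, and for non-degenerate shear flows it gives the covariance found in \cite[Theorem 4.6]{BCG}.

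\subsection{The limiting covariance}
We use the usual Lyapunov equation for $Q_\nu$, read as a formula for its commutator with $B$.

\begin{lemma}
For all $\varphi,\chi\in H^1$,
\begin{equation}\label{eq:lyap}
\ip{(BQ_\nu-Q_\nu B)\varphi}{\chi}=\nu\Big[\ip{\Psi\varphi}{\Psi\chi}-\ip{Q_\nu\varphi}{\chi}_{H^1}-\ip{\varphi}{Q_\nu\chi}_{H^1}\Big].
\end{equation}
\end{lemma}

\begin{proof}
The weak form of the equation for $g=g_k$ gives
\begin{align*}
\ddt\big(\ip{\varphi}{g}\ip{g}{\chi}\big)
&=\ip{B\varphi}{g}\ip{g}{\chi}-\ip{\varphi}{g}\ip{Bg}{\chi}\\
&\quad-\nu\ip{\varphi}{g}\ip{g}{\chi}_{H^1}-\nu\ip{\varphi}{g}_{H^1}\ip{g}{\chi}.
\end{align*}
Multiply by $\nu$, integrate over $(0,\infty)$ and sum over $k$. All terms converge absolutely by \eqref{eq:balance}. The left-hand side becomes $-\nu\ip{\Psi\varphi}{\Psi\chi}$, and \eqref{eq:Qnu} turns the resulting identity into \eqref{eq:lyap}.
\end{proof}

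\begin{proof}[Proof of Theorem \ref{thm:explicit}]
By the bound in \eqref{eq:Qnu}, any sequence $\nu\to0$ has a subsequence along which $Q_\nu\varphi\rightharpoonup Q\varphi$ in $H^1$ for every $\varphi\in L^2$. The limit $Q:L^2\to H^1$ is bounded, and self-adjoint on $L^2$. The bracket in \eqref{eq:lyap} stays bounded, so $QB=BQ$ on $H^1$. Hence $QV_\lambda\subset V_\lambda$ for every $\lambda$, and $Q=0$ on $E^\perp$ by Lemma \ref{lem:key}. In particular, $\ip{Q\phi_m}{\phi_n}=0$ when $\omega_m\neq\omega_n$.

For $\varphi=\phi_m$ and $\chi=\phi_n$, the left-hand side of \eqref{eq:lyap} equals $i(\omega_n-\omega_m)\ip{Q_\nu\phi_m}{\phi_n}$. When $\omega_m=\omega_n$, the bracket therefore vanishes for every $\nu$. Passing to the limit and using \eqref{eq:basis}, we get
$$
\ip{\Psi\phi_m}{\Psi\phi_n}=\ip{Q\phi_m}{\phi_n}_{H^1}+\ip{\phi_m}{Q\phi_n}_{H^1}=(\kappa_m+\kappa_n)\ip{Q\phi_m}{\phi_n}.
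$$
Thus $Q=Q_0$ whatever the subsequence, and $Q_\nu\to Q_0$.

The family $\{\mu_\nu\}$ is tight, by \eqref{eq:balance} and the compactness of $H^1\subset L^2$. Each limit point as $\nu\to0$ has characteristic functional $\exp(-\frac12\ip{Q_0\varphi}{\varphi})$, so $\mu_\nu\to\mathcal N(0,Q_0)$.

Finally, by \eqref{eq:generator}, $S(t)$ acts as the scalar $\e^{-i\lambda t}$ on $V_\lambda$, a space which $Q_0$ preserves. Being a unitary group, $S(t)$ then also preserves $E^\perp$, where $Q_0$ vanishes. Therefore $S(t)Q_0S(t)^*=Q_0$, which means that $\mathcal N(0,Q_0)$ is invariant.
\end{proof}

\subsection{Boundedness}
In \cite[Remark 3.6]{BCG}, the property $\mu_0(L^\infty)=1$ is obtained by adapting the stochastic Moser iteration of Glatt-Holtz, \v{S}ver\'ak and Vicol \cite{GSV}. It also follows from Nash's deterministic estimate \cite{N} by a dyadic splitting of \eqref{eq:Z}, in the spirit of the factorization method of \cite{DKZ}.

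\begin{proposition}
We have $\int\|\zeta\|_{L^\infty}\,\dd\mu_\nu(\zeta)\leq c\|\Psi\|$ for all $\nu\in(0,1]$. Consequently, $\mu_0(L^\infty\cap H^1\cap E)=1$.
\end{proposition}

\begin{proof}
Set $P(t)=S_\nu(t/\nu)$. Its adjoint is obtained by changing $\uu$ into $-\uu$, so both are contractions of $L^\infty$ and of $L^1$, by the maximum principle and duality. Nash's estimate reads
\begin{equation}\label{eq:nash}
\|P(t)\varphi\|_{L^\infty}\leq c\,t^{-d/(2p)}\|\varphi\|_{L^p},\qquad t>0,\quad1\leq p\leq\infty.
\end{equation}
We recall why the constant is independent of the drift. Mean-free functions satisfy Nash's inequality $\|g\|_{L^2}^{1+2/d}\leq c\|g\|_{H^1}\|g\|_{L^1}^{2/d}$. By \eqref{eq:energy}, $y=\|P(t)\varphi\|_{L^2}^2$ then obeys $y'\leq-c\|\varphi\|_{L^1}^{-4/d}y^{1+2/d}$. Hence $\|P(t)\|_{L^1\to L^2}\leq ct^{-d/4}$, and likewise for $P(t)^*$. Duality and the semigroup property give \eqref{eq:nash} for $p=1$. The other cases follow from the Riesz--Thorin theorem, applied to $P(t)$ composed with the subtraction of the mean.

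Rescaling time in \eqref{eq:Z}, we see that $\mu_\nu$ is the law of
$$
\int_0^\infty P(t)\Psi\,\dd W_t=\sum_{j\in\ZZ}P(2^j)Y_j,\qquad Y_j=\int_{2^j}^{2^{j+1}}P(t-2^j)\Psi\,\dd W_t.
$$
For almost every $x$, $Y_j(x)$ is a centered Gaussian variable. Since the $e_k$ are uniformly bounded, its variance is
$$
\sum_k\psi_k^2\int_0^{2^j}|P(t)e_k(x)|^2\,\dd t\leq c\,2^j\|\Psi\|^2.
$$
Thus $\EE\|Y_j\|_{L^p}\leq c\,2^{j/2}\|\Psi\|$ for $1\leq p\leq2d$. Using \eqref{eq:nash} with $p=2d$ for $j\leq0$ and with $p=1$ for $j>0$, we obtain
$$
\int\|\zeta\|_{L^\infty}\,\dd\mu_\nu(\zeta)\leq c\|\Psi\|\Big(\sum_{j\leq0}2^{j/4}+\sum_{j>0}2^{-j(d-1)/2}\Big)\leq c\|\Psi\|,
$$
because $d\geq2$. By \eqref{eq:lsc} the bound passes to $\mu_0$, so $\mu_0(L^\infty)=1$. Theorems \ref{thm:explicit} and \ref{thm:main} give $\mu_0(H^1\cap E)=1$.
\end{proof}

\end{document}
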